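\documentclass[reqno,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\indi}{\mathds{1}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{A short proof of universality for the fluctuations of the free energy and the log likelihood ratio in Wigner models}
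\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Choo, Han, and Lee proved Gaussian limit laws for the free energy of generalized Sherrington--Kirkpatrick models at high temperature and for the log likelihood ratio of subcritical spiked Wigner models, with general disorder and general prior. We give a short proof of their theorems that uses no graph expansion. A single two-replica formula shows that the prior can be replaced by the Rademacher prior. For that prior, adding one spin at a time gives a linear recursion for the moments of order $2+\ii\theta$ of the partition function, and these moments identify the limit.
\end{abstract}

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} consists of $N$ Ising spins with independent random pair interactions. At high temperature, the logarithm of its partition function has Gaussian fluctuations of order one. Aizenman, Lebowitz, and Ruelle \cite{ALR} proved this by a cluster expansion. For Gaussian disorder there are also proofs by stochastic calculus \cite{CN} and by the cavity method \cite[Chapter 11]{Tal}. Baik and Lee \cite{BL} obtained the corresponding result for spherical spins from random matrix theory.

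A parallel question arises in testing a Wigner matrix $W$ against the spiked matrix $W+\sqrt{\omega}\,xx^T$. The error of the optimal test is determined by the law of the log likelihood ratio. Its asymptotic normality was proved by El Alaoui, Krzakala, and Jordan \cite{EKJ} for Gaussian noise and bounded i.i.d.\ priors, and by Chung, Lee, and Lee \cite{CLL} for general noise and the Rademacher prior.

Choo, Han, and Lee \cite{CHL} treated both problems with general disorder and general prior at the same time. They expand the partition function over multigraphs and compare the result with the Rademacher case, one class of graphs after another. They then finish with the cluster expansion of \cite{ALR}. The method was extended to bipartite models in \cite{CL}. In this paper, we prove the theorems of \cite{CHL} by a different and much shorter argument.

\subsection{Main results}

Throughout, $W$ is a Wigner matrix and $x\in\R^N$ is drawn independently from a prior $\caX$; see Definitions \ref{defn:Wigner} and \ref{defn:prior}. We write
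\[
J_{ij}=\sqrt N W_{ij},\qquad \xi_i=\sqrt N x_i,\qquad w_4=\E[J_{12}^4],\qquad m_4=\E[\xi_1^4],
\]
and we interpret $x/\|x\|$ as $0$ when $x=0$. A random variable $\zeta$ is sub-Gaussian with variance proxy $\nu$ if $\E[e^{\alpha\zeta}]\le e^{\nu\alpha^2/2}$ for all real $\alpha$. It is strictly sub-Gaussian if this holds with $\nu=1$.

The partition function and the free energy at inverse temperature $\beta$ are
\[
Z_N(\beta)=\E_\caX\Big[\exp\Big(\beta N\sum_{i<j}W_{ij}\frac{x_ix_j}{\|x\|^2}\Big)\Big],\qquad F_N(\beta)=\frac1N\log Z_N(\beta).
\]

\begin{thm}[{\cite[Theorem 1.1]{CHL}}]\label{thm:F1}
Let $J_{12}$ be symmetric, and let $J_{12}$ and $\xi_1$ be strictly sub-Gaussian. For $\beta\in(0,1)$, we have $F_N(\beta)\to\beta^2/4$ in probability and
\[
N\big(F_N(\beta)-\beta^2/4\big)\Rightarrow\caN(m_F,V_F),
\]
where
\begin{align*}
m_F&=\frac14\log(1-\beta^2)+\frac{\beta^2(1-m_4)}4+\frac{\beta^4(w_4-3)(m_4^2-3)}{48},\\
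V_F&=-\frac12\Big(\log(1-\beta^2)+\beta^2-\frac{\beta^4(w_4-3)}4\Big).
\end{align*}
\end{thm}

For the likelihood ratio, the entries of $W$ need regular densities.

\begin{assump}\label{assump:density}
The variables $J_{12}$ and $J_{11}$ have smooth, positive, even densities $p$ and $p_d$. These densities and all their derivatives tend to $0$ at infinity. For every $k\ge1$, the ratios $p^{(k)}/p$ and $p_d^{(k)}/p_d$ grow at most polynomially.
\end{assump}

Put $F_p=\int (p')^2/p$, $F_d=\int (p_d')^2/p_d$, and $G_p=\int (p'')^2/p$. The likelihood ratio for the i.i.d.\ prior, evaluated under the null hypothesis, is
\[
\ol\caL(\omega)=\E_\caX\Big[\prod_{i<j}\frac{p(J_{ij}-\sqrt{\omega N}x_ix_j)}{p(J_{ij})}\prod_k\frac{p_d(J_{kk}-\sqrt{\omega N}x_k^2)}{p_d(J_{kk})}\Big].
\]
The likelihood ratio $\caL(\omega)$ for the normalized prior is obtained by substituting $x/\|x\|$ for $x$.

\begin{thm}[{\cite[Theorem 1.3]{CHL}}]\label{thm:L1}
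Let Assumption \ref{assump:density} hold, and let $\xi_1$ be strictly sub-Gaussian. For $\omega\in(0,1/F_p)$, both $\log\caL(\omega)$ and $\log\ol\caL(\omega)$ converge in distribution to $\caN(-\rho_L,2\rho_L)$, where
\[
\rho_L=-\frac14\Big(\log(1-\omega F_p)+\omega(F_p-2F_d)+\frac{\omega^2}4(2F_p^2-G_p)\Big).
\]
\end{thm}

We also prove the general forms of these results, \cite[Theorems 2.6 and 2.10]{CHL}. They are stated in Section \ref{sec:general}.

\subsection{Main contributions}

Our contribution is the proof, which rests on two observations.

The first concerns the prior. Let $X$ and $Y$ be the suitably truncated and normalized partition functions for the given prior and for the Rademacher prior, built from the same disorder. Then $\E[X^2]$, $\E[XY]$, and $\E[Y^2]$ are averages of one explicit kernel over two independent spin vectors. The overlap of the two vectors has the same Gaussian limit in all three cases. Hence the three moments have the same limit, and $\E[(X-Y)^2]\to0$.

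The second concerns the Rademacher prior. We compute $\E[Y^s]$ on the line $\operatorname{Re}s=2$. There $|Y^s|=Y^2$, so every error in the cavity method is bounded by a second moment, which is explicit. In particular, we need no lower bound on the partition function, no concentration of the overlap under the Gibbs measure, and no Gaussian integration by parts.

Several ingredients come from earlier work. The fourth order Taylor expansion, the removal of rare spin vectors by a first moment bound, and the plan of an $L^2$ comparison with the Rademacher prior are those of \cite{CHL}, where the comparison is made graph by graph. Du and Huang \cite{DH} compare Ising and spherical spins through an overlap kernel, using the rotational invariance of Gaussian disorder; see also \cite{CLSX}. The limit of the second moment is found by uniform integrability, as in \cite{PWBM}. Closing an equation for the overlap by a cavity step, and deducing an equation for a characteristic function, goes back to the Gaussian analyses in \cite{GT,Tal,EKJ}. Our fourth moment bound is a form of Bonami's lemma \cite{Bon}, with the usual inductive proof \cite[Chapter 9]{OD}. We have not seen the line $\operatorname{Re}s=2$ used in this way before.

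Apart from textbook probability, the only result we quote is Lata{\l}a's bound on the norm of a random matrix \cite{Lat}. It is needed only for the free energy with disorder that is not strictly sub-Gaussian.

\subsection{Organization of the paper}

Section \ref{sec:general} states the general theorems and Proposition \ref{prop:main}, which covers both models. Section \ref{sec:thm_proof} deduces the theorems from that proposition. The two-replica formula is derived in Section \ref{sec:replica}, and the proposition is proved in Section \ref{sec:prop_proof}. Section \ref{sec:technical} contains the two estimates used in the cavity step.

\section{General results}\label{sec:general}

\begin{defn}[Wigner matrix]\label{defn:Wigner}
A real symmetric $N\times N$ matrix $W$ is a Wigner matrix if the variables $J_{ij}=\sqrt NW_{ij}$ $(i\le j)$ are independent and centered, and each of their moments is bounded uniformly in $N$. The off-diagonal ones share a common law with variance $1$ and a fixed fourth moment $w_4$. The diagonal ones also share a common law.
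\end{defn}

\begin{defn}[Prior]\label{defn:prior}
Under a prior $\caX$, the variables $\xi_i=\sqrt Nx_i$ are i.i.d. Their law does not depend on $N$ and has mean $0$, variance $1$, and finite moments of all orders.
\end{defn}

The range of parameters is governed by the following condition, which is \cite[Assumption 2.3]{CHL}. Here $x'$ is an independent copy of $x$.

\begin{assump}\label{assump:second}
There are a constant $\omega_c>0$ and sets $\Omega_N\subset\R^N$ with $\p(x\in\Omega_N)\to1$ such that
\[
\E\Big[\indi(x,x'\in\Omega_N)\exp\Big(\frac{\omega_cN(x\cdot x')^2}2\Big)\Big]=O(1).
\]
\end{assump}

\subsection{Free energy of spin glass}

\begin{thm}\label{thm:F}
Let $J_{12}$ be symmetric, and let Assumption \ref{assump:second} hold. Suppose that either
\begin{itemize}
\item[(I)] $J_{12}$ is strictly sub-Gaussian, or
\item[(II)] $\xi_1$ is bounded and $\p(\xi_1=0)=0$.
\end{itemize}
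Then the conclusion of Theorem \ref{thm:F1} holds for all $\beta\in(0,\sqrt{\omega_c})$.
\end{thm}

\subsection{Log likelihood ratio}

\begin{thm}\label{thm:L}
Under Assumptions \ref{assump:density} and \ref{assump:second}, the conclusion of Theorem \ref{thm:L1} holds for all $\omega\in(0,\omega_c/F_p)$.
\end{thm}

\begin{rem}
Our hypotheses are slightly weaker than those in \cite{CHL}. There the prior is also assumed symmetric, and in case (II) its law is assumed absolutely continuous near $0$.
\end{rem}

\subsection{Threshold for the high temperature regime}\label{subsec:threshold}

Let $g$ denote a standard Gaussian variable, independent of everything else. If $\zeta$ is sub-Gaussian with variance proxy $\nu$ and $0\le\lambda<1/\nu$, then
\begin{equation}\label{eq:subG}
\E[e^{\lambda\zeta^2/2}]=\E[e^{\sqrt\lambda g\zeta}]\le\E[e^{\lambda\nu g^2/2}]=(1-\lambda\nu)^{-1/2}.
\end{equation}

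Suppose that $\xi_1$ has variance proxy $\nu$. Given $x'$, the variable $\sqrt N\,x\cdot x'$ has variance proxy $\nu\|x'\|^2$. By \eqref{eq:subG}, Assumption \ref{assump:second} then holds for every $\omega_c<1/\nu$: take $\Omega_N=\{\|x\|^2\le1+\varepsilon\}$ with $\omega_c\nu(1+\varepsilon)<1$. For such priors, Theorems \ref{thm:F} and \ref{thm:L} therefore apply whenever $\beta^2<1/\nu$ and $\omega F_p<1/\nu$, respectively.

We also note that Assumption \ref{assump:second} forces $\omega_c<1$. Indeed, $\sqrt N\,x\cdot x'\Rightarrow g$, so Fatou's lemma gives $\E[e^{\omega_cg^2/2}]<\infty$.

\subsection{More general result}

Both models are averages of a product of weights, one for each entry of $W$.

\begin{defn}[Admissible weight]\label{defn:weight}
Let $J$ be a symmetric random variable. A measurable function $\ell:\R\times[-1,1]\to(0,\infty)$, smooth in its second argument and independent of $N$, is an admissible weight for $J$ if
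\begin{itemize}
\item[(a)] $\ell(y,0)=1$ and $\ell(-y,-t)=\ell(y,t)$;
\item[(b)] $|\partial_t^k\ell(y,t)|\le C(1+|y|)^r\,\ell(y,t)$ for $1\le k\le5$ and some constants $C,r>0$;
\item[(c)] the coefficients $P_k(y)=\partial_t^k\ell(y,0)/k!$ satisfy $\E[P_k(J)]=0$ for $1\le k\le4$.
\end{itemize}
\end{defn}

Let $u$ stand for either $\sqrt Nx$ or $\sqrt Nx/\|x\|$, and put $t_{ij}=t_{ij}(u)=u_iu_j/\sqrt N$. For $\eta>0$, define the events
\begin{align*}
\Omega&=\Big\{x\in\Omega_N,\ \ \max_i|u_i|\le N^\eta,\ \ \big|\|x\|^2-1\big|\le N^{-1/4},\ \ \Big|\frac1N\sum_iu_i^4-m_4\Big|\le N^{-1/4}\Big\},\\
\Omega_\caW&=\Big\{\max_{i\le j}|J_{ij}|\le N^\eta\Big\}.
\end{align*}
By Markov's and Chebyshev's inequalities, both have probability tending to $1$.

\begin{prop}\label{prop:main}
Let $J_{12}$ and $J_{11}$ be symmetric, with admissible weights $\ell$ and $\ell_d$ whose coefficients are $P_k$ and $P_{d,k}$. Suppose that
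\[
\tau_1=\E[P_1(J_{12})^2],\qquad \tau_2=\E[P_2(J_{12})^2],\qquad \tau_d=\E[P_{d,1}(J_{11})^2]
\]
do not depend on $N$, and that Assumption \ref{assump:second} holds with $\omega_c>\tau_1$. Set
\[
L(u)=\prod_{i<j}\ell(J_{ij},t_{ij})\prod_k\ell_d(J_{kk},t_{kk}).
\]
Then, for every sufficiently small $\eta>0$,
\[
\log\E_\caX[\indi(\Omega)L(u)]\Rightarrow\caN(-\rho,2\rho),\qquad
\rho=-\frac14\Big(\log(1-\tau_1)+\tau_1+\frac{\tau_1^2}2\Big)+\frac{\tau_2}4+\frac{\tau_d}2 .
\]
\end{prop}

This proposition takes the place of \cite[Proposition 2.12]{CHL} in the argument.

\section{Proof of main results}\label{sec:thm_proof}

Theorems \ref{thm:F1} and \ref{thm:L1} follow from Theorems \ref{thm:F} and \ref{thm:L} by Section \ref{subsec:threshold} with $\nu=1$. To prove the latter two, we choose the weights and show that $\Omega^c$ contributes a term tending to $0$ in probability. Such a term does not affect the limit of the logarithm, because $\E_\caX[\indi(\Omega)L(u)]$ converges in distribution to a strictly positive variable.

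\begin{nrem}
We write $\E_\caW$ and $\E_\caX$ for expectation over the disorder and the prior. The constant $C$ may change from line to line. It does not depend on $N$ or on the spins, and neither do the bounds implicit in $O(\cdot)$ and $o(\cdot)$. We always take $N$ large.
\end{nrem}

\subsection{Proof of Theorem \ref{thm:L}}

Take $\ell(y,t)=p(y-\sqrt\omega t)/p(y)$, and define $\ell_d$ from $p_d$ in the same way. Property (a) holds because $p$ is even. Property (b) holds because
\[
\frac{\partial_t^k\ell(y,t)}{\ell(y,t)}=(-\sqrt\omega)^k\,\frac{p^{(k)}}{p}(y-\sqrt\omega t).
\]
Property (c) follows from $\int p^{(k)}=0$. The same applies to $\ell_d$. The parameters are
\[
\tau_1=\omega F_p<\omega_c,\qquad\tau_2=\omega^2G_p/4,\qquad\tau_d=\omega F_d,
\]
so $\rho=\rho_L$.

Here $L(u)$ is defined for all $u$, and the two choices of $u$ give $\E_\caX[L(u)]=\ol\caL(\omega)$ and $\E_\caX[L(u)]=\caL(\omega)$. Since $\E_\caW[L(u)]=1$ for every $u$,
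\[
\E_\caW\E_\caX[\indi(\Omega^c)L(u)]=\p(\Omega^c)\to0.
\]
The theorem now follows from Proposition \ref{prop:main}. \qed

\subsection{Proof of Theorem \ref{thm:F}}

The diagonal of $W$ plays no role, so we set it to $0$. Take $u=\sqrt Nx/\|x\|$, $\ell_d=1$, and
\[
\ell(y,t)=\exp\Big(\beta yt-\frac{\beta^2t^2}2-\frac{\beta^4(w_4-3)t^4}{24}\Big).
\]
Properties (a) and (b) are clear. Property (c) is read off from
\[
P_1=\beta y,\quad P_2=\frac{\beta^2}2(y^2-1),\quad P_3=\frac{\beta^3}6(y^3-3y),\quad P_4=\frac{\beta^4}{24}(y^4-6y^2+6-w_4).
\]
Thus $\tau_1=\beta^2<\omega_c$, $\tau_2=\beta^4(w_4-1)/4$, and $\tau_d=0$, which gives $2\rho=V_F$.

Write $e^{-N\beta^2/4}Z_N=\E_\caX[\wt Z]$, where $\wt Z=\exp(\beta\sum_{i<j}J_{ij}t_{ij}-N\beta^2/4)$. On $\Omega$ we have $\|u\|^2=N$, and for small $\eta$,
\[
\sum_{i<j}t_{ij}^2=\frac{N-m_4}2+o(1),\qquad\sum_{i<j}t_{ij}^4=\frac{m_4^2}2+o(1).
\]
Hence, on $\Omega$,
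\[
\wt Z=L(u)\,e^{c+o(1)},\qquad c=-\frac{\beta^2m_4}4+\frac{\beta^4(w_4-3)m_4^2}{48}.
\]
Since $c-\rho=m_F$, it remains to show that $\E_\caX[\indi(\Omega^c)\wt Z]\to0$ in probability. In both cases below we use that $\sum_{i<j}t_{ij}^2\le N/2$ for every $x$.

\smallskip
\emph{Case I.} Strict sub-Gaussianity gives $\E_\caW[\wt Z]\le1$. Therefore $\E_\caW\E_\caX[\indi(\Omega^c)\wt Z]\le\p(\Omega^c)\to0$.

\smallskip
\emph{Case II.} Lata{\l}a's theorem \cite{Lat} states that, for a universal constant $C$, every matrix $U$ with independent centered entries satisfies
\[
\E\|U\|\le C\Big(\max_i\Big(\sum_j\E U_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E U_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E U_{ij}^4\Big)^{1/4}\Big).
\]
For the strictly upper triangular part $U$ of $W$, this gives $\E\|U\|\le C$. Fix $A>0$. On the event $\{\|U\|\le A\}$ we have $\wt Z\le e^{\beta AN}$ for all $x$. Since $\xi_1$ has no atom at $0$, we can choose $\varepsilon>0$ so small that
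\[
\p(\|x\|\le\varepsilon)\le\big(e\,\E[e^{-\xi_1^2/\varepsilon^2}]\big)^N\le e^{-(\beta A+1)N}.
\]
On that event, the vectors with $\|x\|\le\varepsilon$ thus contribute at most $e^{-N}$ to $\E_\caX[\wt Z]$.

If $\|x\|>\varepsilon$, then $|t_{ij}|\le C_\varepsilon N^{-1/2}$ because $\xi_1$ is bounded. By the symmetry of $J_{ij}$ and the bound $\cosh y\le1+y^2/2+y^4$ for $|y|\le1$,
\[
\E_\caW\big[\indi(|J_{ij}|\le N^\eta)e^{\beta J_{ij}t_{ij}}\big]\le\exp\Big(\frac{\beta^2t_{ij}^2}2+w_4\beta^4t_{ij}^4\Big).
\]
Multiplying over $i<j$ gives $\E_\caW[\indi(\Omega_\caW)\wt Z]\le C_\varepsilon$, and so
\[
\E_\caW\E_\caX\big[\indi(\Omega_\caW)\indi(\Omega^c)\indi(\|x\|>\varepsilon)\wt Z\big]\le C_\varepsilon\p(\Omega^c)\to0 .
\]
Thus $\E_\caX[\indi(\Omega^c)\wt Z]$ exceeds any fixed positive number with probability at most $C/A+o(1)$. As $A$ is arbitrary, the proof is complete. \qed

\section{Two-replica formula -- Idea of proof}\label{sec:replica}

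From now on we work in the setting of Proposition \ref{prop:main}. We first replace the weights by polynomials that are positive and have mean exactly $1$. We then compute the correlation of the resulting products at two spin vectors. Up to bounded terms that obey the law of large numbers, it depends on the two vectors only through their overlap.

\subsection{Polynomial weights}

Let $r$ be an exponent that works in (b) for both weights. Fix $0<\eta\le1/(4r+40)$ and put $\delta=N^{-1/2+2\eta}$, so that $|t_{ij}|\le\delta$ on $\Omega$. For a pair $e=(i,j)$ with $i<j$, define
\[
Q_{e,k}=P_k(J_e)\indi(|J_e|\le N^\eta)-\E\big[P_k(J_e)\indi(|J_e|\le N^\eta)\big],\qquad
\wh\ell_e(t)=1+\sum_{k=1}^4Q_{e,k}t^k.
\]
For $i=j$, use $P_{d,k}$ instead of $P_k$. By (a)--(c) and the moment bounds on $J_e$, the following hold.
\begin{itemize}
\item $Q_{e,k}$ is centered. It is an odd function of $J_e$ for odd $k$ and an even function for even $k$.
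\item The difference between $Q_{e,k}$ and the untruncated coefficient is $O(N^{-3})$, both in $L^4$ and pointwise on $\Omega_\caW$. In particular, $\|Q_{e,k}\|_4\le C$.
\item $|Q_{e,k}|\le CN^{r\eta}$. Hence $\wh\ell_e(t)=1+O(N^{-1/4})$ for $|t|\le\delta$, and in particular $\wh\ell_e(t)>0$.
\end{itemize}
Let $\sigma$ be uniform on $\{-1,1\}^N$, and set
\[
\wh L(u)=\prod_{i\le j}\wh\ell_{ij}(t_{ij}(u)),\qquad X=\E_\caX[\indi(\Omega)\wh L(u)],\qquad Y=\E_\sigma[\wh L(\sigma)].
\]

\begin{lem}\label{lem:Taylor}
On $\Omega_\caW$, we have $\E_\caX[\indi(\Omega)L(u)]=(1+O(N^{-1/4}))X$.
\end{lem}

\begin{proof}
Let $|J_e|\le N^\eta$ and $|t|\le\delta$. Property (b) with $k=1$ gives $|\log\ell(J_e,t)|\le CN^{r\eta}\delta\le C$. Property (b) with $k=5$ then bounds the remainder of the fourth order Taylor expansion by $CN^{r\eta}\delta^5\le CN^{-9/4}$. Hence $\ell(J_e,t)=(1+O(N^{-9/4}))\,\wh\ell_e(t)$, and the same holds for $\ell_d$. Multiply over the at most $N^2$ pairs and average. Since all terms are positive, the relative error is preserved.
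\end{proof}

\subsection{The two-replica kernel}

For $u,v\in\R^N$, write
\[
q=\frac1{\sqrt N}\sum_iu_iv_i,\qquad M_{kl}=\frac1N\sum_iu_i^kv_i^l .
\]

\begin{lem}\label{lem:kernel}
Uniformly over $u,v\in[-N^\eta,N^\eta]^N$,
\[
\E_\caW[\wh L(u)\wh L(v)]=\exp\Big(\frac{\tau_1}2q^2+\Big(\tau_d-\frac{\tau_1}2\Big)M_{22}+\Big(\frac{\tau_2}2-\frac{\tau_1^2}4\Big)M_{22}^2+\frac\kappa2(M_{31}^2+M_{13}^2)+o(1)\Big),
\]
where $\kappa=\E[Q_{12,1}Q_{12,3}]=O(1)$.
\end{lem}

\begin{proof}
Let $t=t_e(u)$ and $t'=t_e(v)$. By parity, $\E[Q_{e,k}Q_{e,l}]=0$ when $k+l$ is odd. Therefore
\[
\log\E[\wh\ell_e(t)\wh\ell_e(t')]=
\begin{cases}
\tau_1tt'+(\tau_2-\tau_1^2/2)t^2t'^2+\kappa(t^3t'+tt'^3)+O(\delta^6),&i<j,\\
\tau_dtt'+O(\delta^4),&i=j.
\end{cases}
\]
Since $\eta<1/40$, the errors add up to $O(N^2\delta^6+N\delta^4)=o(1)$. The sum of $tt'$ is $(q^2-M_{22})/2$ over $i<j$ and $M_{22}$ over $i=j$. For $k+l=4$, the sum of $t^kt'^l$ over $i<j$ is $M_{kl}^2/2+O(N^{-1+8\eta})$. The lemma follows from the independence of the entries.
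\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop_proof}

\subsection{Prior universality}

\begin{lem}\label{lem:prior}
$\E[(X-Y)^2]\to0$.
\end{lem}

\begin{proof}
Each of $\E[X^2]$, $\E[XY]$, and $\E[Y^2]$ has the form
\begin{equation}\label{eq:three}
\E_{u,v}\big[\chi\;\E_\caW[\wh L(u)\wh L(v)]\big].
\end{equation}
Here $u$ and $v$ are independent, and each either comes from $\caX$ or is uniform on $\{-1,1\}^N$. The factor $\chi$ is the indicator that $\Omega$ holds for those of them that come from $\caX$.

In all three cases, the central limit theorem and the law of large numbers give $q\Rightarrow g$ and
\[
(\chi,M_{22},M_{31},M_{13})\to(1,1,0,0)\quad\text{in probability}.
\]
The normalization of $u$ does not matter here, since $\|x\|\to1$ in probability. By Lemma \ref{lem:kernel}, the integrand in \eqref{eq:three} converges in distribution to
\begin{equation}\label{eq:limit}
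\exp\Big(\frac{\tau_1}2g^2+\tau_d-\frac{\tau_1}2+\frac{\tau_2}2-\frac{\tau_1^2}4\Big).
\end{equation}

We check uniform integrability. When $\chi=1$, H\"older's inequality gives $|M_{kl}|\le m_4+1$ for $k+l=4$. The integrand is therefore at most $C\chi e^{\tau_1q^2/2}$. Choose $\gamma>1$ with $\gamma\tau_1<\omega_c$. It suffices to bound $\E[\chi e^{\gamma\tau_1q^2/2}]$.

If both vectors come from $\caX$, then $q^2=(1+o(1))N(x\cdot x')^2$ when $\chi=1$, and Assumption \ref{assump:second} gives the bound. Otherwise we may assume that $v$ is uniform on $\{-1,1\}^N$. Given $u$, the overlap $q$ then has variance proxy $\|u\|^2/N$, which is $1+o(1)$ when $\chi=1$. The bound follows from \eqref{eq:subG}, because $\gamma\tau_1<\omega_c<1$.

Thus $\E[X^2]$, $\E[XY]$, and $\E[Y^2]$ all converge to the mean of \eqref{eq:limit}, which proves the lemma.
\end{proof}

\subsection{Cavity recursion for the Rademacher case}

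It remains to find the law of $Y$.

\begin{lem}\label{lem:Rademacher}
Fix $\theta\in\R$ and let $s=2+\ii\theta$. Then $\E[Y^s]=e^{\rho s(s-1)}+O(N^{-1/2})$.
\end{lem}

For Ising spins, the weights take the form $\wh\ell_{ij}=1+b_{ij}+a_{ij}\sigma_i\sigma_j$ for $i<j$ and $\wh\ell_{kk}=1+d_k$, where
\[
a_{ij}=\frac{Q_{ij,1}}{N^{1/2}}+\frac{Q_{ij,3}}{N^{3/2}},\qquad b_{ij}=\frac{Q_{ij,2}}N+\frac{Q_{ij,4}}{N^2},\qquad d_k=\sum_{l=1}^4\frac{Q_{kk,l}}{N^{l/2}}.
\]
These variables are centered. Omitting the indices, we have $\E[ab]=0$ by parity, and
\begin{equation}\label{eq:abd}
\begin{gathered}
\big(N\E[a^2],\,N^2\E[b^2],\,N\E[d^2]\big)=(\tau_1,\tau_2,\tau_d)+O(N^{-1/2}),\\
\|a\|_4+\|d\|_4\le CN^{-1/2},\qquad\|b\|_4\le CN^{-1}.
\end{gathered}
\end{equation}

For $0\le n\le N$, keep only the first $n$ spins:
\[
Y_n=\E_\sigma\Big[\prod_{i<j\le n}(1+b_{ij}+a_{ij}\sigma_i\sigma_j)\prod_{k\le n}(1+d_k)\Big].
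\]
Then $Y_0=1$ and $Y_N=Y$. All factors are positive, so they define a Gibbs probability measure on $\{-1,1\}^n$. Let $\langle\cdot\rangle_n$ denote the average over independent samples $\sigma,\sigma'$ from this measure, and put
\[
R=\frac1N\sum_{i\le n}\sigma_i\sigma_i',\qquad\epsilon_n=N^{-3/2}+\langle|R|^3\rangle_n,\qquad z=\frac nN .
\]
For $n<N$, we describe the effect of adding the spin $n+1$ by the variables $D>-1$ and $H_1,\dots,H_n$ defined through
\[
Y_{n+1}=Y_n(1+D),\qquad Y_{n+1}\langle\sigma_i\sigma_{n+1}\rangle_{n+1}=Y_nH_i .
\]
Let $\E_n$ be the expectation over the new entries $J_{1,n+1},\dots,J_{n+1,n+1}$ only. The next two lemmas hold uniformly in $n$ and are proved in Section \ref{sec:technical}.

\begin{lem}\label{lem:apriori}
$\E[Y_n^2\epsilon_n]\le CN^{-3/2}$.
\end{lem}

\begin{lem}\label{lem:step}
We have $\E_n[D]=0$ and
\begin{align}
\E_n[D^2]&=\frac1N\Big(\tau_d+\tau_2z+\frac{\tau_1^2}2\big(N\langle R^2\rangle_n-z\big)\Big)+O(\epsilon_n),\label{eq:D2}\\
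\frac1N\sum_{i\le n}\E_n[H_i^2]&=\tau_1\langle R^2\rangle_n+O(\epsilon_n),\label{eq:H2}\\
\E_n[|D|^3]+\frac1N\sum_{i\le n}\E_n[|D|H_i^2]&=O(\epsilon_n).\label{eq:cubic}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Rademacher}]
We follow the two quantities
\[
\Phi_n=\E[Y_n^s],\qquad\Psi_n=N\,\E[Y_n^s\langle R^2\rangle_n]=\frac1N\sum_{i,j\le n}\E[Y_n^s\langle\sigma_i\sigma_j\rangle_n^2].
\]
Both are bounded by Lemma \ref{lem:apriori}, because $|Y_n^s|=Y_n^2$ and $NR^2\le1+N^{3/2}|R|^3$. For all $y>-1$,
\[
\Big|(1+y)^s-1-sy-\binom s2y^2\Big|\le C|y|^3,\qquad|(1+y)^{\ii\theta}-1|\le C|y|.
\]
This is Taylor's theorem for $|y|\le1/2$, and it follows from $|(1+y)^{\ii\theta}|=1$ for $|y|>1/2$.

Apply the first inequality to $\Phi_{n+1}=\E[Y_n^s\,\E_n(1+D)^s]$. Lemmas \ref{lem:apriori} and \ref{lem:step} give
\begin{equation}\label{eq:Phi}
\Phi_{n+1}=\Phi_n+\frac1N\binom s2\Big((\tau_d+\tau_2z)\Phi_n+\frac{\tau_1^2}2(\Psi_n-z\Phi_n)\Big)+O(N^{-3/2}).
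\end{equation}
In particular, $\Phi_{n+1}=\Phi_n+O(N^{-1})$.

The law of the disorder is invariant under permutations of the $n+1$ spins. Hence every index $j$ contributes equally to $\Psi_{n+1}$, and
\[
\Psi_{n+1}=\frac{n+1}N\Big(\Phi_{n+1}+\sum_{i\le n}\E\big[Y_n^s(1+D)^{\ii\theta}H_i^2\big]\Big).
\]
By the second inequality, \eqref{eq:H2}, \eqref{eq:cubic}, and Lemma \ref{lem:apriori}, the sum equals $\tau_1\Psi_n+O(N^{-1/2})$. Thus
\begin{equation}\label{eq:Psi}
\Psi_{n+1}=z(\Phi_n+\tau_1\Psi_n)+O(N^{-1/2}).
\end{equation}

We now solve these two equations. Let $h(z)=z/(1-\tau_1z)$. Since $\tau_1<1$, this function is smooth on $[0,1]$, and it satisfies $h=z(1+\tau_1h)$. By \eqref{eq:Psi}, the differences $\Delta_n=\Psi_n-h(n/N)\Phi_n$ obey
\[
\Delta_0=0,\qquad\Delta_{n+1}=\tau_1z\,\Delta_n+O(N^{-1/2}).
\]
As $\tau_1z\le\tau_1<1$, we get $\Delta_n=O(N^{-1/2})$ uniformly in $n$. Substituting this in \eqref{eq:Phi} yields
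\[
\Phi_{n+1}=\Big(1+\frac1N\binom s2\varphi(z)\Big)\Phi_n+O(N^{-3/2}),\qquad\varphi(z)=\tau_d+\tau_2z+\frac{\tau_1^3z^2}{2(1-\tau_1z)}.
\]
Iterating from $\Phi_0=1$ gives $\Phi_N=\exp\big(\binom s2\int_0^1\varphi\big)+O(N^{-1/2})$. Finally,
\[
\int_0^1\varphi(z)\,\dd z=\tau_d+\frac{\tau_2}2+\sum_{k\ge3}\frac{\tau_1^k}{2k}=2\rho. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $G$ have law $\caN(-\rho,2\rho)$, so that $\E[e^{sG}]=e^{\rho s(s-1)}$. Lemma \ref{lem:Rademacher} says that the Fourier transforms of the finite measures $e^{2y}\,\p(\log Y\in\dd y)$ converge pointwise to that of $e^{2y}\,\p(G\in\dd y)$. By L\'evy's continuity theorem, these measures converge weakly.

Testing against $e^{-2y}f(y)$ shows that $\E[f(\log Y)]\to\E[f(G)]$ for every continuous $f$ with compact support. The limit is a probability law, so $\log Y\Rightarrow G$. Lemma \ref{lem:prior} now gives $X\Rightarrow e^G$, and Lemma \ref{lem:Taylor} completes the proof.
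\end{proof}

\section{Technical details}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $\zeta=\sqrt NR$ and $f=1+|\zeta|^3$, so that $N^{3/2}\epsilon_n=\langle f\rangle_n$. Let $\E_{\sigma,\sigma'}$ denote the uniform average. Using $1+y\le e^y$ and \eqref{eq:abd},
\begin{align*}
\E[Y_n^2\langle f\rangle_n]&=(1+\E[d^2])^n\;\E_{\sigma,\sigma'}\Big[f\prod_{i<j\le n}\big(1+\E[b^2]+\E[a^2]\sigma_i\sigma_j\sigma_i'\sigma_j'\big)\Big]\\
&\le C\,\E_{\sigma,\sigma'}\big[f\exp(N\E[a^2]\zeta^2/2)\big].
\end{align*}
For a fixed $\lambda\in(\tau_1,1)$, the last integrand is at most $Ce^{\lambda\zeta^2/2}$. Under the uniform measure, $\zeta$ has variance proxy $n/N\le1$, so \eqref{eq:subG} applies.
\end{proof}

For Lemma \ref{lem:step} we need the following form of Bonami's lemma. For a set of indices $S$, we write $a_S=\prod_{i\in S}a_i$, and similarly for other letters.

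\begin{lem}\label{lem:Bonami}
Let $(a_i,b_i)$ be finitely many independent centered random vectors in $L^4$. For real numbers $c_{S,T}$ indexed by pairs of disjoint sets,
\[
\Big\|\sum_{S,T}c_{S,T}\,a_Sb_T\Big\|_4^2\le\sum_{S,T}c_{S,T}^2\prod_{i\in S}8\|a_i\|_4^2\prod_{i\in T}8\|b_i\|_4^2 .
\]
\end{lem}

\begin{proof}
Fix an index $i$ and write the sum as $f_0+a_if_1+b_if_2$, with $f_0,f_1,f_2$ independent of $(a_i,b_i)$. Let $\alpha=\|f_0\|_4$ and $\gamma=\|a_if_1+b_if_2\|_4$. In the binomial expansion of the fourth power, the term containing $f_0^3$ has mean zero. By H\"older's inequality, the fourth moment is thus at most
\[
\alpha^4+6\alpha^2\gamma^2+4\alpha\gamma^3+\gamma^4\le(\alpha^2+4\gamma^2)^2 .
\]
Since $\gamma^2\le2\|a_i\|_4^2\|f_1\|_4^2+2\|b_i\|_4^2\|f_2\|_4^2$, the claim follows by induction on the number of indices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
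Abbreviate $a_i=a_{i,n+1}$, $b_i=b_{i,n+1}$, and $d=d_{n+1}$. For $S\subset\{1,\dots,n\}$, put
\[
\mu_S=\langle\sigma_S\rangle_n,\qquad B_S=(1+d)\,a_S\prod_{i\le n,\ i\notin S}(1+b_i).
\]
The weights involving the new spin multiply to $\sum_SB_S\,\sigma_S\sigma_{n+1}^{|S|}$. By the symmetry $\sigma\mapsto-\sigma$, we have $\mu_S=0$ when $|S|$ is odd. Averaging over $\sigma_{n+1}$ therefore gives
\begin{equation}\label{eq:DH}
1+D=\sum_S\mu_SB_S,\qquad H_i=\sum_S\mu_{S\triangle\{i\}}B_S .
\end{equation}

The coefficients are controlled by the overlap. Since $N^k\langle R^k\rangle_n=\sum_{i_1,\dots,i_k\le n}\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle_n^2$,
\begin{equation}\label{eq:mu}
\frac1{N^k}\sum_{|S|=k}\mu_S^2\le\frac{\langle R^k\rangle_n}{k!},\qquad
\frac1{N^{k+1}}\sum_{i\le n}\sum_{|S|=k}\mu_{S\triangle\{i\}}^2\le\frac{\langle R^{k+1}\rangle_n}{k!}.
\end{equation}
Moreover, $|R|\le1$ and Jensen's inequality give
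\begin{equation}\label{eq:eps}
\langle R^k\rangle_n\le\epsilon_n\quad(k\ge3),\qquad\langle R^2\rangle_n\le\epsilon_n^{2/3},\qquad N^{-1/2}\le\epsilon_n^{1/3}.
\end{equation}

\emph{Second moments.} We have $\E[B_\emptyset]=1$ and $\E[B_S]=0$ for $S\ne\emptyset$, so $\E_n[D]=0$. The $B_S$ are pairwise orthogonal, because $\E[a(1+b)]=0$. Their second moments are
\[
\E[B_S^2]=(1+\E[d^2])(1+\E[b^2])^{n-|S|}\,\E[a^2]^{|S|}.
\]
By \eqref{eq:abd}, this equals $1+(\tau_d+\tau_2z)/N+O(N^{-3/2})$ for $S=\emptyset$. It equals $N^{-|S|}(\tau_1^{|S|}+O(N^{-1/2}))$ for $|S|=1,2$, and it is at most $(C/N)^{|S|}$ for every nonempty $S$. From \eqref{eq:DH},
\[
\E_n[D^2]=\E[B_\emptyset^2]-1+\sum_{|S|\ge2}\mu_S^2\,\E[B_S^2],\qquad
\frac1N\sum_{i\le n}\E_n[H_i^2]=\frac1N\sum_{i\le n}\sum_{|S|\ge1}\mu_{S\triangle\{i\}}^2\,\E[B_S^2].
\]
By \eqref{eq:mu} and \eqref{eq:eps}, the terms with $|S|\ge3$ in the first sum and those with $|S|\ge2$ in the second contribute at most $\epsilon_n\sum_kC^k/k!=O(\epsilon_n)$. The remaining terms are given by
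\[
\sum_{|S|=2}\mu_S^2=\frac{N^2\langle R^2\rangle_n-n}2,\qquad\sum_{i\le n}\sum_{|S|=1}\mu_{S\triangle\{i\}}^2=N^2\langle R^2\rangle_n .
\]
Since $N^{-1/2}\langle R^2\rangle_n\le\epsilon_n$, this proves \eqref{eq:D2} and \eqref{eq:H2}.

\emph{Fourth moments.} Introduce an extra index $0$ with $(a_0,b_0)=(0,d)$. Then $B_S=\sum_Ta_Sb_T$, where $T$ runs over the subsets of $\{0,\dots,n\}\setminus S$. By \eqref{eq:abd}, we have $\prod_{i=0}^n(1+8\|b_i\|_4^2)=1+O(N^{-1})$. Lemma \ref{lem:Bonami} therefore gives, for any real numbers $c_S$,
\[
\Big\|\sum_Sc_SB_S-c_\emptyset\Big\|_4^2\le\frac CNc_\emptyset^2+\sum_{S\ne\emptyset}\Big(\frac CN\Big)^{|S|}c_S^2 .
\]
Apply this to both sums in \eqref{eq:DH}, with norms taken under $\E_n$, and recall that $\mu_\emptyset=1$ and $\mu_{\{i\}}=0$. Together with \eqref{eq:mu} and \eqref{eq:eps}, we obtain
\[
\|D\|_4^2+\frac1N\sum_{i\le n}\|H_i\|_4^2\le C\big(N^{-1}+\langle R^2\rangle_n\big)\le C\epsilon_n^{2/3}.
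\]
H\"older's inequality now gives \eqref{eq:cubic}.
\end{proof}

\end{document}
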